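\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\csm}{{c_{\operatorname{SM}}}}
\newcommand{\cma}{{c_{\operatorname{Ma}}}}
\newcommand{\cFu}{{c_{\operatorname{F}}}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{Nash blow-ups of splayed intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
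We give a short proof of the formula of Aluffi and Faber for the
Chern--Schwartz--MacPherson class of a splayed intersection, working directly from
MacPherson's definition. The Nash blow-up of a splayed intersection is the fiber product
of the Nash blow-ups, and on this fiber product the classical computation for transversal
submanifolds applies. The argument covers all splayed subschemes and constructible
functions, with no `strong' splayedness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
When two nonsingular subvarieties $X$, $Y$ of a nonsingular complex variety $V$ meet
transversally, there is an exact sequence
\begin{equation}\label{eq:classical}
0\longrightarrow T(X\cap Y)\longrightarrow TX\oplus TY\longrightarrow TV\longrightarrow 0
\end{equation}
of bundles on $X\cap Y$. The Whitney formula turns it into the relation
$c(X)\cdot c(Y)=c(TV)\cap c(X\cap Y)$ among total Chern classes. (All classes will be
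pushed forward to the Chow group $A_*V$, and $\cdot$ denotes the intersection product.)

Aluffi and Faber proposed in \cite{AF13} that the relation persists for the
Chern--Schwartz--MacPherson classes $\csm$ of singular $X$ and $Y$, provided these are
{\em splayed.\/} This condition, which originates in \cite{Faber}, asks that near each
point of $X\cap Y$ the ambient variety split analytically as a product, with $X$ pulled
back from one factor and $Y$ from the other. Our aim is to show that
\eqref{eq:classical} accounts for the singular case as well.

\begin{thmI}
If $X$ and $Y$ are splayed closed subschemes of a nonsingular complex variety $V$, then
\[
\csm(X)\cdot\csm(Y)=c(TV)\cap\csm(X\cap Y)\quad.
\]
\end{thmI}

Splayedness makes equally good sense for constructible functions (\S\ref{sec:maps}),
and Theorem~I is the case of indicator functions in the next statement.

\begin{thmII}
If $\varphi$ and $\psi$ are splayed constructible functions on a nonsingular complex
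variety $V$, then
\begin{equation}\label{eq:main}
\csm(\varphi)\cdot\csm(\psi)=c(TV)\cap\csm(\varphi\cdot\psi)\quad.
\end{equation}
\end{thmII}

\subsection{}
Both statements are known. Aluffi and Faber proved them in \cite{AF15}, Theorems~I
and~II, for {\em strongly\/} splayed subschemes and functions, that is, those built from
two splayed sets of hypersurfaces. These are in particular splayed. Their proof combines
the formula of \cite{A99} for the $\csm$ class of a hypersurface, a description of the
Jacobian ideal of a splayed union, and a Segre class identity obtained through three
blow-ups. They also point to a route through \cite{S02}, which rests on Verdier
specialization.

Sch\"urmann proved the theorems as stated above in \cite{S17}, Theorem~2.3. He uses the
cross product formula for $\csm$ classes, the description of these classes by
characteristic cycles, and the theorem comparing non-characteristic pull-backs of such
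cycles with pull-backs of functions. His method reaches beyond the splayed case, to all
non-characteristic intersections.

The proof given here uses none of these results, nor does it invoke resolution of
singularities or the functoriality of $\csm$. By definition, $\csm$ sends the local Euler
obstruction $\Eu_Z$ of a subvariety $Z$ to its Chern--Mather class $\cma(Z)$, which is
computed from a vector bundle on the Nash blow-up of $Z$. If $Z$ and $W$ are splayed,
the sequence \eqref{eq:classical} extends to the fiber product of their Nash blow-ups,
and this gives \eqref{eq:main} for $\Eu_Z$ and $\Eu_W$ (Proposition~\ref{prop:mather}).
The general case follows by bilinearity, since expanding two splayed functions in Euler
obstructions only produces splayed pairs of subvarieties (Lemma~\ref{lem:expand}).

\begin{example}
In $\Pbb^5$, with hyperplane class $H$, consider the splayed quadrics
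\[
Z:\ x_0^2+x_1^2+x_2^2=0\quad,\qquad W:\ x_3^2+x_4^2+x_5^2=0\quad.
\]
They are singular along disjoint planes $L$, $M$, and $\one_Z=\Eu_Z+\Eu_L$,
$\one_W=\Eu_W+\Eu_M$. The value of $\csm(W)$ listed in \cite{AF15}, \S1.2, gives
$\cma(Z)=\cma(W)=2H(1+H)^4$. The pair $(Z,W)$ then contributes
$4H^2(1+H)^8/(1+H)^6$ to $\csm(Z\cap W)$. Each of $(Z,M)$, $(L,W)$ contributes the Chern
class $2H^4+2H^5$ of a conic, and $(L,M)$ contributes~$0$. The total is
$4H^2+8H^3+8H^4+4H^5$.
\qede\end{example}

The closest precedent for the method is due to Parusi\'nski and Pragacz (\cite{PP}, \S1),
who pass through Euler obstructions and Chern--Mather classes to treat the zero locus of
a section of a vector bundle transversal to a Whitney stratification. Aluffi applies
their lemmas to a nonsingular divisor transversal to (for instance, splayed with) a
constructible function in \cite{A26}, Lemma~3.1. The two identities of
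Proposition~\ref{prop:mather} appear in \cite{S17}, Corollary~1.3, where the one for
Chern--Mather classes is {\em deduced from\/} Theorem~II. What we add is a direct proof
of that identity, and the observation that the deduction can be reversed.

\subsection{}
Aluffi and Faber also establish the relation for the Chern--Fulton class
$\cFu(X)=c(TV)\cap s(X,V)$, where $s(X,V)$ is the Segre class.

\begin{thmIII}
If $X$ and $Y$ are splayed closed subschemes of a nonsingular complex variety $V$, then
\[
\cFu(X)\cdot\cFu(Y)=c(TV)\cap\cFu(X\cap Y)\quad.
\]
\end{thmIII}

Their proof of this statement is already brief. We recall it in \S\ref{sec:fulton} to
show that one lemma serves for both classes. The remaining theorem of \cite{AF15}, on
general very ample divisors, does not involve splayedness and is not discussed here.

\section{Proofs of Theorems~I and~II}

\subsection{Splayed maps}\label{sec:maps}
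Let $V$ be a nonsingular complex variety of dimension~$n$. Subvarieties are closed,
reduced and irreducible, and pull-backs of bundles are omitted from the notation.

A {\em splitting\/} is a subset $U\subseteq V$, open in the classical topology, together
with an analytic isomorphism $U\cong U'\times U''$, where $U'$ and $U''$ are connected
complex manifolds (possibly points). A function on $V$ {\em comes from $U'$\/} if its
restriction to $U$ is the pull-back of a function on $U'$. A closed subscheme $X$ comes
from $U'$ if $X\cap U=X'\times U''$ for an analytic subspace $X'\subseteq U'$; for
reduced $X$ this is a condition on the underlying set. More generally, a morphism
$f:A\to V$ comes from $U'$ if over $U$ it is analytically isomorphic to a map
\[
f'\times\operatorname{id}:A'\times U''\longrightarrow U'\times U''\quad.
\]
The same terminology applies to $U''$.

Two functions, subschemes, or morphisms are {\em splayed\/} if $V$ is covered by
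splittings in which the first comes from $U'$ and the second from $U''$. For subschemes
$X$, $Y$ this is only a condition along $X\cap Y$, since near any other point one of the
factors may be taken to be a point. So it agrees with the definition in \cite{AF15}.

\begin{lemma}\label{lem:maps}
Let $f:A\to V$, $g:B\to V$ be splayed proper morphisms of pure-dimensional schemes, and
let $h:P=A\times_V B\to V$ be their fiber product. If $\alpha$, $\beta$ are polynomials
in Chern classes of vector bundles on $A$, $B$ respectively, then
\[
f_*(\alpha\cap[A])\cdot g_*(\beta\cap[B])=h_*(\alpha\beta\cap[P])\quad.
\]
\end{lemma}

\begin{proof}
The diagonal $\delta$ gives a fiber square
\[
\xymatrix{
P\ar[r]\ar[d]_h & A\times B\ar[d]^{f\times g}\\
V\ar[r]_-{\delta} & V\times V
}
\]
Over a splitting $U$ we may write $A=A'\times U''$ and $B=U'\times B''$. The part of
$A\times B$ over $U\times U$ is then $(A'\times B'')\times U$, and $P$ sits in it as the
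graph of $f'\times g'':A'\times B''\to U$. The graph of a map to an $n$-dimensional
manifold is locally cut out by a regular sequence of length $n$. This property can be
read on completed local rings, so $P\to A\times B$ is a regular embedding of schemes, of
the same codimension as $\delta$. Hence the refined Gysin map satisfies
$\delta^![A\times B]=[P]$ (\cite{Ful}, \S6.2). As $\delta^!$ commutes with proper
push-forward and with Chern classes (\cite{Ful}, Theorem~6.2(a) and Proposition~6.3),
the left-hand side of the formula equals
\[
\delta^!(f\times g)_*(\alpha\beta\cap[A\times B])=h_*(\alpha\beta\cap[P])\quad.\qedhere
\]
\end{proof}

\subsection{A Chern--Mather class formula}\label{sec:mather}
{\em Reminder.\/} We recall the definition of $\csm$ from \cite{Mac}, \S\S2--3. See also
\cite{Jiang}, \S\S2--3, for the Euler obstruction, and \cite{Ful}, Example~19.1.7, for
the formulation in Chow groups.

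Let $Z$ be a reduced closed analytic subset of pure dimension $d$ in a complex
manifold~$M$. Its {\em Nash blow-up\/} $\nu:\widehat Z\to Z$ is the closure in the
Grassmann bundle $\Gr_d(TM)$ of the set of tangent spaces to the nonsingular part
$Z_\reg$. The tautological bundle restricts to a subbundle $T_Z\subseteq TM$ on
$\widehat Z$. If $Z$ and $M$ are algebraic, so are $\widehat Z$ and $T_Z$, and the
{\em Chern--Mather class\/} of $Z$ is
\[
\cma(Z)=\nu_*(c(T_Z)\cap[\widehat Z])\quad.
\]

Given coordinates $z$ centered at $p\in Z$, the real $1$-form $d\|z\|^2$ restricts to a
section $r$ of the real dual of $T_Z$, which we orient as $T_Z$. Over a small
neighborhood of $p$, this section vanishes exactly on the compact set $\nu^{-1}(p)$. The
pull-back by $r$ of the Thom class is thus a cohomology class with support in
$\nu^{-1}(p)$. Its value on the fundamental class of $\widehat Z$ is the {\em local Euler
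obstruction\/} $\Eu_Z(p)$. This integer is independent of the coordinates and equals $1$
for $p\in Z_\reg$. One sets $\Eu_Z=0$ off~$Z$.

As $Z$ ranges over the subvarieties of $V$, the functions $\Eu_Z$ form a basis of the
group of constructible functions, and $\csm$ is the homomorphism defined by
\begin{equation}\label{eq:def}
\csm(\Eu_Z)=\cma(Z)\quad.
\end{equation}
For a closed subscheme $X$, $\csm(X)$ stands for $\csm(\one_X)$. Note that \eqref{eq:def}
holds for every reduced pure-dimensional closed subscheme $Z\subseteq V$. Indeed,
$[\widehat Z]$ is the sum of the classes of the Nash blow-ups of the components of $Z$,
so both $\Eu_Z$ and $\cma(Z)$ are sums over these components.

The behavior of these notions in products is standard (it is among the properties
listed in \cite{Mac}, \S3). We include the verification.

\begin{lemma}\label{lem:product}
Let $Z'\subseteq U'$, $W''\subseteq U''$ be reduced pure-dimensional closed analytic
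subsets of complex manifolds. The map $(L',L'')\mapsto L'\oplus L''$ is an isomorphism
from $\widehat{Z'}\times\widehat{W''}$ onto the Nash blow-up of $Z'\times W''$, and
\[
\Eu_{Z'\times W''}(p',p'')=\Eu_{Z'}(p')\,\Eu_{W''}(p'')\quad.
\]
\end{lemma}

\begin{proof}
The product $Z'\times W''$ is reduced, with nonsingular part $Z'_\reg\times W''_\reg$,
where its tangent spaces are the direct sums of those of the factors. Direct sum is a
closed embedding of the product of the two Grassmann bundles in the Grassmann bundle of
$U'\times U''$, so the first assertion follows by taking closures. For the second,
$\|(z',z'')\|^2=\|z'\|^2+\|z''\|^2$ shows that the section $r$ for the product is the
direct sum of the sections for the factors. The Thom class of a direct sum and the
fundamental class of a product are the cross products of those of the factors, and no
signs arise because all degrees are even.
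\end{proof}

\begin{prop}\label{prop:mather}
Let $Z$, $W$ be splayed subvarieties of $V$. Then $Z\cap W$ is reduced and
pure-dimensional (possibly empty), and
\[
\Eu_Z\cdot\Eu_W=\Eu_{Z\cap W}\quad,\qquad
\cma(Z)\cdot\cma(W)=c(TV)\cap\cma(Z\cap W)\quad.
\]
\end{prop}

\begin{proof}
Cover $V$ by splittings in which $Z=Z'\times U''$ and $W=U'\times W''$. In each of them
$Z\cap W=Z'\times W''$, which is reduced of pure dimension $k=\dim Z+\dim W-n$. We apply
Lemma~\ref{lem:product} to these three products. First, at $p=(p',p'')$,
\[
\Eu_Z(p)\,\Eu_W(p)=\Eu_{Z'}(p')\,\Eu_{W''}(p'')=\Eu_{Z\cap W}(p)\quad.
\]

Next, over the splitting we have $\widehat Z=\widehat{Z'}\times U''$ and
$\widehat W=U'\times\widehat{W''}$. So the maps from $\widehat Z$ and $\widehat W$ to $V$
are splayed, and their fiber product $h:P\to V$ is locally
$\widehat{Z'}\times\widehat{W''}$. At a point $(L',L'')$ of $P$ over $p$, the fibers of
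$T_Z$ and $T_W$ are
\[
L'\oplus T_{p''}U''\qquad\text{and}\qquad T_{p'}U'\oplus L''\quad.
\]
These subspaces span $T_pV$ and meet in $L'\oplus L''$. Therefore $K=T_Z\cap T_W$ is an
algebraic subbundle of $TV$ on $P$, of rank $k$, and subtraction gives an exact sequence
\[
0\longrightarrow K\longrightarrow T_Z\oplus T_W\longrightarrow TV\longrightarrow 0\quad.
\]
The morphism $P\to\Gr_k(TV)$ determined by $K$ is given over each splitting by
$(L',L'')\mapsto L'\oplus L''$. By Lemma~\ref{lem:product}, it identifies $P$ with the
Nash blow-up of $Z\cap W$, and $K$ with $T_{Z\cap W}$. Lemma~\ref{lem:maps} and the
Whitney formula now yield
\begin{align*}
\cma(Z)\cdot\cma(W)&=h_*(c(T_Z)\,c(T_W)\cap[P])\\
&=h_*(c(TV)\,c(K)\cap[P])=c(TV)\cap\cma(Z\cap W)\quad.\qedhere
\end{align*}
\end{proof}

\subsection{Splayed constructible functions}
It remains to check that a splitting adapted to a constructible function is adapted to
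each term of its expansion.

\begin{lemma}\label{lem:expand}
Let $\varphi=\sum_{i=1}^m a_i\Eu_{Z_i}$, with distinct subvarieties $Z_i\subseteq V$ and
nonzero integers $a_i$. If $\varphi$ comes from $U'$ in a splitting
$U\cong U'\times U''$, then so does every $Z_i$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being empty. Let $S=\bigcup_i Z_i$. Each
irreducible component of $S$ is one of the $Z_i$, and $\varphi$ takes the value
$a_i\ne0$ at its general point. So $S$ is the closure of $\{\varphi\neq0\}$ in the
classical topology. It follows that $S\cap U=S'\times U''$ for an analytic subset
$S'\subseteq U'$, and hence that $S_\reg\cap U=S'_\reg\times U''$.

Say $Z_1$ is a component of $S$. Distinct components do not meet in $S_\reg$, so
$Z_1\cap S_\reg$ is open and closed in $S_\reg$. Since $U''$ is connected,
$Z_1\cap S_\reg\cap U$ is a union of slices $\{p'\}\times U''$. The same is then true of
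its closure in $U$, which is $Z_1\cap U$. Thus $Z_1$ comes from $U'$, and by
Lemma~\ref{lem:product} so does $\Eu_{Z_1}$. The induction hypothesis applies to
$\varphi-a_1\Eu_{Z_1}$.
\end{proof}

\begin{proof}[Proof of Theorems~I and~II]
Write $\varphi=\sum_i a_i\Eu_{Z_i}$ and $\psi=\sum_j b_j\Eu_{W_j}$ as in
Lemma~\ref{lem:expand}. In any splitting in which $\varphi$ comes from $U'$ and $\psi$
from $U''$, the lemma shows that every $Z_i$ comes from $U'$ and every $W_j$ from $U''$.
So each pair $Z_i$, $W_j$ is splayed. By Proposition~\ref{prop:mather}
and~\eqref{eq:def}, formula~\eqref{eq:main} holds for $\Eu_{Z_i}$ and $\Eu_{W_j}$. Both
sides of \eqref{eq:main} are bilinear, and Theorem~II follows.

If $X$ and $Y$ are splayed subschemes, then $\one_X$ and $\one_Y$ are splayed functions
with product $\one_{X\cap Y}$. This gives Theorem~I.
\end{proof}

\begin{remark}
The argument also keeps track of supports. If $\varphi$, $\psi$ vanish outside closed
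subsets $X$, $Y$, then all $Z_i$ lie in $X$ and all $W_j$ lie in $Y$. In
Lemma~\ref{lem:maps} we may then push forward to $X$, $Y$ and $X\cap Y$ instead of $V$.
The outcome is the refined formula of \cite{S17}, Theorem~2.3, in the algebraic setting:
\[
\delta^!(\csm(\varphi)\times\csm(\psi))=c(TV)\cap\csm(\varphi\cdot\psi)
\]
in $A_*(X\cap Y)$.
\qede\end{remark}

\section{Proof of Theorem~III}\label{sec:fulton}

We follow \cite{AF15}, \S3, with Lemma~\ref{lem:maps} in place of the base change formula
used there. By the definition of $\cFu$, it is enough to show that
\[
s(X\cap Y,V)=s(X,V)\cdot s(Y,V)\quad.
\]
This is clear if $X$ or $Y$ equals $V$. Otherwise, let $\widetilde V_1$,
$\widetilde V_2$ be the blow-ups of $V$ along $X$, $Y$, and let $f:E_1\to V$,
$g:E_2\to V$ be the maps from the exceptional divisors.

Consider a splitting in which $X=X'\times U''$ and $Y=U'\times Y''$. Let
$\widetilde U'$, $\widetilde U''$ be the blow-ups of the factors along $X'$, $Y''$, with
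exceptional divisors $E'$, $E''$. Over this splitting, $E_1=E'\times U''$ and
$E_2=U'\times E''$, so $f$ and $g$ are splayed. Likewise,
$Q=\widetilde V_1\times_V\widetilde V_2$ is locally
$\widetilde U'\times\widetilde U''$. Hence $Q$ is reduced and contains
$V\smallsetminus(X\cup Y)$ as a dense open subset, so it is a variety, proper and
birational over~$V$.

The inverse image of $X\cap Y$ in $Q$ is the fiber product $h:P=E_1\times_VE_2\to V$.
Being locally $E'\times E''$, it is regularly embedded in $Q$ with normal bundle
$\cO(E_1)\oplus\cO(E_2)$. Segre classes are preserved by proper birational push-forward,
and the Segre class of a regular embedding is the inverse Chern class of its normal
bundle (\cite{Ful}, \S4.2). Together with Lemma~\ref{lem:maps}, these two facts give
\begin{align*}
s(X\cap Y,V)&=h_*\left(\frac{[P]}{(1+E_1)(1+E_2)}\right)\\
&=f_*\left(\frac{[E_1]}{1+E_1}\right)\cdot g_*\left(\frac{[E_2]}{1+E_2}\right)
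=s(X,V)\cdot s(Y,V)\quad,
\end{align*}
which proves Theorem~III.\qed

\end{document}
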